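# Two particles suffice: a short proof of Hakulinen's bound for the Kraichnan model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hakulinen proved that the stationary $2n$-point functions of the Kraichnan model at zero diffusivity are bounded by a Wick sum of factors $(1+|x_i-x_j|)^{2-\xi-d}$. We give a short proof for all $n\ge1$, $d\ge2$ and $0<\xi<2$. It uses no ellipticity estimate for more than two particles. The main observation is that the energy of an advected point mass decreases along each realization of the velocity, so a two-particle estimate controls all of its moments.

## 1. Introduction

### The theorem

Fix $d\ge2$ and $0<\xi<2$, and put
$$\gamma=2-\xi,\qquad \alpha=d/\gamma>1 .$$
Let $\Pi_k$ be the orthogonal projection onto $k^\perp$. The velocity increments in Kraichnan's model [9] are described by the matrix
$$Q(z)=c_0\int_{\mathbb R^d}(1-\cos k\cdot z)\,\Pi_k\,\frac{dk}{|k|^{d+\xi}}=|z|^\xi\Big(I+\frac{\xi}{d-1}\Pi_z\Big),\tag{1}$$
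where $c_0>0$ is a normalizing constant. This matrix is called $d(z)$ in [6]. It is divergence free, $Q(z)\ge|z|^\xi I$, and $Q(z)z=|z|^\xi z$.

Let $V_N\cong\mathbb R^{(N-1)d}$ be $(\mathbb R^d)^N$ modulo simultaneous translations. We regard functions on $V_N$ as translation invariant functions of $x_1,\dots,x_N$. As in [6], $M_N$ is the nonnegative self-adjoint operator on $L^2(V_N)$ associated with the closure of the form
$$\mathcal E_N(f)=-\int_{V_N}\sum_{i<j}\nabla_if\cdot Q(x_i-x_j)\nabla_jf,\qquad f\in C_c^\infty(V_N).$$
The semigroup $P_t^N=e^{-tM_N}$ preserves positivity, and it extends to all nonnegative functions by monotone convergence. Set $M_N^{-1}=\int_0^\infty P^N_t\,dt$.

For a forcing covariance $C$, the stationary correlation functions are given by $\mathcal F_0=1$ and
$$\mathcal F_{2n}=M_{2n}^{-1}\sum_{i<j}C(x_i-x_j)\,\mathcal F_{2n-2}\big((x_l)_{l\ne i,j}\big).\tag{2}$$

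**Theorem 1** (Hakulinen [6, Theorem 1.1]). *Let $C$ be bounded, measurable and compactly supported. For every $n\ge 1$, the integrals in (2) converge absolutely and*
$$|\mathcal F_{2n}(x)|\le C_n\sum_\pi\prod_{\{i,j\}\in\pi}(1+|x_i-x_j|)^{2-\xi-d},$$
*where $\pi$ runs over the pairings of $\{1,\dots,2n\}$.*

Inequalities involving $P_t^N$ are at first understood almost everywhere. Section 5 shows that they hold at every $x$, including configurations with coinciding points.

### Previous work

Eyink and Xin [3] constructed $L^2$ solutions of the stationary equations in bounded domains. The only proof of Theorem 1 that I know is Hakulinen's. It has four stages:

1. an inductive description of the symbol of $M_N$ near every collision stratum;
2. weighted Sobolev inequalities and a degenerate parabolic Harnack inequality;
3. local anisotropic heat kernel bounds, by induction on the rank of the degeneracy;
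4. a multiscale integration of the resulting Green function bounds.

Much is known about two particles. The self-similar solution $q_t$ below goes back to Richardson; see [4]. Rowan [13] proved anomalous dissipation by applying Nash's method [12] to the two-point equation. Galeati, Grotto and Maurelli [5] proved anomalous regularization. Drivas, Galeati and Pappalettera [2] proved, with an infrared cutoff and for $t<1$, that an advected point mass has mean energy $O(t^{-\alpha})$. These are second-moment estimates.

### What is new

The contribution is a reduction of Theorem 1 to two-particle estimates, which replaces all four stages above. It gives the following parabolic estimate. Write
$$q_t(z)=t^{-\alpha}\exp\Big(-\frac{|z|^\gamma}{\gamma^2t}\Big),\qquad (f_1\otimes\dots\otimes f_n)(x)=\prod_{k=1}^nf_k(x_{2k-1}-x_{2k}).$$

**Theorem 2.** *For all $n\ge1$ and $t,s_1,\dots,s_n>0$,*
$$P_t^{2n}\big(q_{s_1}\otimes\dots\otimes q_{s_n}\big)\le K_n\;q_{2n(t+s_1)}\otimes\dots\otimes q_{2n(t+s_n)}.$$

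Throughout, $K$ denotes a constant depending only on $d$ and $\xi$, and $K_n$ may also depend on $n$. Both may change from line to line.

We use the familiar fact that particles are independent once the velocity is given [1, 11]. Hölder's inequality, applied only to the average over the velocity, then separates the $n$ pairs. What remains is to bound high moments of the energy of a single advected point mass. We do this by successive conditioning, in the spirit of Khas'minskii's lemma [8].

The only outside results used are three textbook facts, stated as (A), (B) and (C) in Section 3. No estimate from [6] is used.

## 2. Theorem 2 implies Theorem 1

Let $G=\int_1^\infty q_s\,ds$. This function is bounded because $\alpha>1$. By scaling, $G(z)\le\int_0^\infty q_s(z)\,ds=K|z|^{\gamma-d}$. Hence
$$G(z)\le K(1+|z|)^{2-\xi-d}.\tag{3}$$

For every $t\ge0$ we have $\int_1^\infty q_{2n(t+s)}\,ds\le G$. Take $s_1=1$ in Theorem 2, integrate over $s_2,\dots,s_n\ge1$, and then integrate over $t>0$. This gives
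$$M_{2n}^{-1}\big(q_1\otimes G^{\otimes(n-1)}\big)\le K_n\int_0^\infty q_{2n(t+1)}\otimes G^{\otimes(n-1)}\,dt\le K_n\,G^{\otimes n}.\tag{4}$$

The function $|C|$ is at most a constant times $q_1$, and $M_{2n}$ commutes with permutations of the particles. So (2), (4) and induction on $n$ give absolute convergence and
$$|\mathcal F_{2n}(x)|\le C_n'\sum_\pi\prod_{\{i,j\}\in\pi}G(x_i-x_j).$$
Now apply (3). ∎

## 3. A smooth approximation

We replace the high velocity modes by a small molecular diffusivity, so that particle trajectories are classically defined.

Fix $n$, and let $2\le N\le 2n$. For $\Lambda>0$, let $Q_\Lambda$ be the integral in (1) restricted to $|k|\le\Lambda$. It is smooth, isotropic and divergence free. Put
$$\kappa=n\,c_0\int_{|k|>\Lambda}\frac{dk}{|k|^{d+\xi}},$$
which tends to $0$ as $\Lambda\to\infty$. On $V_N$ consider
$$M_N^\Lambda=\sum_{i<j}Q_\Lambda(x_i-x_j):\nabla_i\nabla_j-\kappa\sum_i\Delta_i .$$
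Let $\mathcal E_N^\Lambda$ be its form, closed from $C_c^\infty(V_N)$, and let $P_t^{N,\Lambda}$ be the associated semigroup. The constants $K$ and $K_n$ never depend on $\Lambda$.

### Convergence

If $v_1+\dots+v_N=0$, then (1) gives
$$-\sum_{i<j}v_i\cdot Q(x_i-x_j)v_j=\frac{c_0}2\int\Big|\Pi_k\sum_je^{\mathrm ik\cdot x_j}v_j\Big|^2\frac{dk}{|k|^{d+\xi}}.$$
By Cauchy–Schwarz, the contribution of $|k|>\Lambda$ lies between $0$ and $\kappa\sum_j|v_j|^2$. Therefore, for $f\in C_c^\infty(V_N)$,
$$\mathcal E_N(f)\le\mathcal E_N^\Lambda(f)\le\mathcal E_N(f)+\kappa\int\sum_i|\nabla_if|^2.\tag{5}$$
For $N=2$, in the variable $z=x_1-x_2$, the same comparison reads
$$M_2^\Lambda=-\nabla\cdot(Q_\Lambda+2\kappa I)\nabla,\qquad Q_\Lambda(z)+2\kappa I\ge Q(z)\ge|z|^\xi I.\tag{6}$$

We use the Trotter–Kato theorem [7, Ch. IX]:

**(A)** For nonnegative self-adjoint operators, strong convergence of $(1+M^\Lambda)^{-1}$ to $(1+M)^{-1}$ implies strong convergence of the semigroups.

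To check the hypothesis, fix $f\in L^2(V_N)$. The function $u=(1+M_N)^{-1}f$ minimizes $J(w)=\mathcal E_N(w)+\|w\|_2^2-2\langle f,w\rangle$. Define $u_\Lambda$ and $J_\Lambda$ in the same way. By (5), $J\le J_\Lambda$, and $J_\Lambda\to J$ on the form core $C_c^\infty$. Hence
$$\|u_\Lambda-u\|_2^2\le J(u_\Lambda)-J(u)\le\min J_\Lambda-\min J\longrightarrow0 .$$
It follows that
$$P_t^{N,\Lambda}\to P_t^N\quad\text{strongly on }L^2(V_N)\text{ as }\Lambda\to\infty.\tag{7}$$

### Particles

Let $W(t,x)$ be the centred Gaussian vector field with covariance
$$\mathbb E\,W(t,x)\otimes W(s,y)=(t\wedge s)\,b(x,y),$$
where
$$b(x,y)=Q_\Lambda(x)+Q_\Lambda(y)-Q_\Lambda(x-y)=c_0\int_{|k|\le\Lambda}(e^{\mathrm ik\cdot x}-1)(e^{-\mathrm ik\cdot y}-1)\,\Pi_k\frac{dk}{|k|^{d+\xi}} .$$
A *particle started at $x$* is the solution of
$$dX_t=W(dt,X_t)+\sqrt{2\kappa}\,dB_t,\qquad X_0=x,\tag{8}$$
where $B$ is a Brownian motion independent of $W$. Different particles share $W$ and have independent $B$'s. We use two standard facts about smooth diffusions.

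**(B)** [10, Ch. 4] Suppose that $b$ is smooth, that $b(x,y)=O((1+|x|)(1+|y|))$, and that every derivative of $b$ involving both $x$ and $y$ is bounded. Then (8) generates a global flow of diffeomorphisms $\Phi_{s,t}$, each determined by the increments of $(W,B)$ on $[s,t]$. If $W$ is divergence free and the Itô–Stratonovich correction vanishes, the flow preserves Lebesgue measure.

**(C)** Suppose a non-exploding diffusion has generator $\nabla\cdot a\nabla$, with $a$ smooth and positive definite. Then its transition semigroup is the semigroup of the form $\int\nabla f\cdot a\nabla f$, closed from $C_c^\infty$. (Both are the increasing limit of the Dirichlet semigroups on balls.)

The bounds in (B) hold because $\int_{|k|\le\Lambda}|k|^{2-d-\xi}dk<\infty$. Since $\nabla\cdot Q_\Lambda=0$, the field $W$ is divergence free, and the correction $\frac12\nabla_y\cdot b(x,y)|_{y=x}$ is zero.

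The joint generator of $N$ particles is $\frac12\sum_{i,j}b(x_i,x_j):\nabla_i\nabla_j+\kappa\sum_i\Delta_i$. On translation invariant functions the terms $Q_\Lambda(x_i)$ and $Q_\Lambda(x_j)$ drop out, and the generator equals $-M_N^\Lambda$. By (C), the particles, taken modulo translations, have transition semigroup $P^{N,\Lambda}_t$.

Let $\mu_t^x$ be the conditional law, given $W$, of the position at time $t$ of a particle started at $x$. The particles are independent given $W$, so
$$P_t^{N,\Lambda}f(x)=\mathbb E\int f\;d\big(\mu_t^{x_1}\times\dots\times\mu_t^{x_N}\big).\tag{9}$$

## 4. Proof of Theorem 2

### Two particles

The first two lemmas are essentially known [4, 13]. We include their proofs.

**Lemma 3.** *For $s,t>0$ we have $P^2_tq_s=q_{s+t}$.*

*Proof.* We have $\nabla q_t=-|z|^{\gamma-2}z\,q_t/(\gamma t)$. So $q_t\in H^1$, and $q_t$ and its gradient decay faster than any power. Cutting off and mollifying shows that $q_t$ lies in the form domain of $M_2$. Since $Q(z)z=|z|^\xi z$,
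$$\nabla\cdot Q\nabla q_t=-\nabla\cdot\frac{z\,q_t}{\gamma t}=\Big(-\frac\alpha t+\frac{|z|^\gamma}{\gamma^2t^2}\Big)q_t=\partial_tq_t .$$
Thus $t\mapsto q_t$ is a $C^1$ curve in $L^2$ that lies in the domain of $M_2$ and solves $\partial_tq_t=-M_2q_t$. ∎

**Lemma 4.** *If $\phi$ is a bounded radial probability density on $\mathbb R^d$, then $P_t^{2,\Lambda}\phi(z)\le Kt^{-\alpha}$ for all $z$ and all $t>0$.*

*Proof.* This is Nash's argument. The function $u=P_t^{2,\Lambda}\phi$ is a smooth radial probability density. By (6),
$$D:=\int|z|^\xi|\nabla u|^2\le\mathcal E_2^\Lambda(u).$$
Cauchy–Schwarz in the radial variable gives
$$u(r)\le\int_r^\infty|u'|\le KD^{1/2}r^{(\gamma-d)/2}.$$
Split $\int u^2$ at the radius $\rho=D^{-1/(d+\gamma)}$. On the outer part, use $\int u=1$. We obtain
$$\|u\|_2^2\le KD\rho^\gamma+KD^{1/2}\rho^{(\gamma-d)/2}\le KD^{\alpha/(\alpha+1)}.$$
So $y(t)=\|u\|_2^2$ satisfies $y'=-2\mathcal E_2^\Lambda(u)\le-K^{-1}y^{1+1/\alpha}$. Integrating,
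$$\|P_t^{2,\Lambda}\phi\|_2^2\le Kt^{-\alpha}.\tag{10}$$
If $\psi$ is another bounded radial probability density, then
$$\langle P_t^{2,\Lambda}\phi,\psi\rangle=\langle P_{t/2}^{2,\Lambda}\phi,P_{t/2}^{2,\Lambda}\psi\rangle\le Kt^{-\alpha}.$$
Since $P_t^{2,\Lambda}\phi$ is radial and continuous, the lemma follows by concentrating $\psi$ near a sphere. ∎

### All moments of the energy

Define the energy of a probability measure $\mu$ on $\mathbb R^d$ by $e(\mu)=\|d\mu/dx\|_2^2$, with $e(\mu)=\infty$ if $\mu$ has no $L^2$ density. Let $\phi_\delta$ be the centred Gaussian density with covariance $\delta I$. By Plancherel's theorem,
$$\iint\phi_\delta(y-y')\,\mu(dy)\mu(dy')\uparrow e(\mu)\qquad\text{as }\delta\downarrow0.\tag{11}$$

The next lemma is the key step.

**Lemma 5.** *For all $x$, all $t>0$ and all integers $m\ge1$,*
$$\mathbb E\big[e(\mu_t^x)^m\big]\le\big(K(m/t)^{\alpha}\big)^m.$$

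*Proof.* Write $e_t=e(\mu_t^x)$. This is measurable with respect to the $\sigma$-field $\mathcal W_t$ generated by $W$ up to time $t$. We claim that for $0\le s<t$, almost surely,
$$e_t\le e_s\qquad\text{and}\qquad\mathbb E[e_t\mid\mathcal W_s]\le K(t-s)^{-\alpha}.\tag{12}$$

For the first inequality, write $X_t=\Phi_{s,t}(X_s)$. Given $W$, the map $\Phi_{s,t}$ and the point $X_s$ are independent. So if $\mu_s^x$ has density $\theta\in L^2$, then $\mu_t^x$ has density $\mathbb E[\theta\circ\Phi_{s,t}^{-1}\mid W]$. Since the flow preserves volume, this is an average of functions with the same $L^2$ norm as $\theta$. Hence $e_t\le e_s$.

For the second inequality, let $X,X'$ be two particles started at $x$, and put $Z=X-X'$. By the Markov property and Lemma 4,
$$\mathbb E\Big[\iint\phi_\delta(y-y')\,\mu_t^x(dy)\mu_t^x(dy')\,\Big|\,\mathcal W_s\Big]=\mathbb E[\phi_\delta(Z_t)\mid\mathcal W_s]=\mathbb E\big[P^{2,\Lambda}_{t-s}\phi_\delta(Z_s)\mid\mathcal W_s\big]\le K(t-s)^{-\alpha}.$$
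Letting $\delta\downarrow0$ and using (11) proves (12).

Now use the first inequality in (12), and then apply the second one $m$ times, starting with the last factor:
$$\mathbb E\,e_t^m\le\mathbb E\big[e_{t/m}\,e_{2t/m}\cdots e_t\big]\le\big(K(m/t)^\alpha\big)^m.\qquad∎$$

### Separating the pairs

Fix $x_1,\dots,x_{2n}$ and put $z_k=x_{2k-1}-x_{2k}$. Define the random variables
$$F_k=\iint q_{s_k}(y-y')\,\mu_t^{x_{2k-1}}(dy)\,\mu_t^{x_{2k}}(dy').$$
By (9),
$$P_t^{2n,\Lambda}(q_{s_1}\otimes\dots\otimes q_{s_n})(x)=\mathbb E\prod_kF_k,\qquad \mathbb EF_k=P_t^{2,\Lambda}q_{s_k}(z_k).$$

We have $\|q_s\|_\infty=s^{-\alpha}$, and $\|q_s\|_1$ does not depend on $s$. Young's convolution inequality therefore gives
$$F_k\le\min\Big\{s_k^{-\alpha},\;K\,e(\mu_t^{x_{2k-1}})^{1/2}\,e(\mu_t^{x_{2k}})^{1/2}\Big\}.$$
Use the first bound if $s_k\ge t$. Otherwise use the second bound, Cauchy–Schwarz and Lemma 5. In both cases,
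$$\mathbb EF_k^{2n-1}\le K_n(t+s_k)^{-\alpha(2n-1)}.$$

By Hölder's inequality and then Cauchy–Schwarz,
$$\mathbb E\prod_kF_k\le\prod_k(\mathbb EF_k^n)^{\frac1n}\le\prod_k(\mathbb EF_k)^{\frac1{2n}}\,(\mathbb EF_k^{2n-1})^{\frac1{2n}} .$$
Consequently, for every $h\in C_c(V_{2n})$ with $0\le h\le q_{s_1}\otimes\dots\otimes q_{s_n}$,
$$P_t^{2n,\Lambda}h(x)\le K_n\prod_k\big(P_t^{2,\Lambda}q_{s_k}(z_k)\big)^{\frac1{2n}}\,(t+s_k)^{-\alpha(1-\frac1{2n})}.$$

By (7), both sides converge almost everywhere along some sequence $\Lambda\to\infty$. By Lemma 3, the limit of $P_t^{2,\Lambda}q_{s_k}$ is $q_{t+s_k}$. Moreover,
$$q_\tau^{\frac1{2n}}\,\tau^{-\alpha(1-\frac1{2n})}=(2n)^\alpha q_{2n\tau}.$$
We conclude that
$$P_t^{2n}h\le K_n\;q_{2n(t+s_1)}\otimes\dots\otimes q_{2n(t+s_n)}.\tag{13}$$
Letting $h$ increase to $q_{s_1}\otimes\dots\otimes q_{s_n}$ proves Theorem 2, and with it Theorem 1. ∎

## 5. The bounds hold at every point

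An $L^2$ semigroup defines $P^{2n}_th$ only almost everywhere. We show that it has a canonical pointwise meaning, for which both theorems hold at every $x$.

**Lemma 6.** *For $h\in C_c(V_{2n})$ and $t>0$, the functions $P_t^{2n,\Lambda}h$ converge locally uniformly to a continuous version of $P^{2n}_th$.*

*Proof.* Let $u=P_t^{2,\Lambda}\phi_\delta$, and let $\psi$ be a bounded radial probability density. By (10) and the spectral bound $\|M_2^\Lambda P_{t/3}^{2,\Lambda}\|_{2\to2}\le3/t$,
$$|\langle M_2^\Lambda u,\psi\rangle|\le\frac3t\,\|P_{t/3}^{2,\Lambda}\phi_\delta\|_2\,\|P_{t/3}^{2,\Lambda}\psi\|_2\le Kt^{-\alpha-1}.$$
Since $M_2^\Lambda u$ is radial, $|M_2^\Lambda u|\le Kt^{-\alpha-1}$. Integrate over the ball of radius $r$. The divergence theorem and (6) give $r^\xi|u'(r)|\le Kt^{-\alpha-1}r$, so
$$|u(z)-u(0)|\le Kt^{-\alpha-1}|z|^\gamma.$$
Identify $\mu_t^x$ with its density. As in (11), Plancherel's theorem and (9) give
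$$\mathbb E\|\mu_t^x-\mu_t^y\|_2^2=\lim_{\delta\downarrow0}2\big(u(0)-u(x-y)\big)\le Kt^{-\alpha-1}|x-y|^\gamma.$$

The $L^2$ norm of $h$ in any one variable is bounded uniformly in the other variables. So by (9), replacing $x_i$ by $x_i'$ changes $P_t^{2n,\Lambda}h$ by at most a constant times $|x_i-x_i'|^{\gamma/2}$, uniformly in $\Lambda$. The family is therefore bounded and equicontinuous, and (7) identifies its limit. ∎

These continuous versions define the transition kernel $P_t^{2n}(x,dy)$ for every $x$. Both sides of (13) are then continuous, so (13) holds everywhere. By monotone convergence, so does Theorem 2. Section 2 uses only positivity, permutation symmetry and Tonelli's theorem. Hence Theorem 1 also holds at every configuration.
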